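\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Fixed points of finite group actions on open contractible $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove fixed point theorems for smooth actions of finite groups on open contractible $4$-manifolds, such as $\R^4$, which need not have finite topological type. An action has a fixed point if there are arbitrarily large homology balls, invariant or not, that meet the fixed sets of the subgroups $\Z_3$ and $A_4$ transversely in connected sets. The same conclusion holds for the direct limit of any equivariant self-embedding of a compact manifold. The proof constructs an $SO(3)$-representation on a compact piece and extends it to infinity, using localisation in equivariant cohomology to show that certain field extensions have odd degree. This answers the fixed point problem for $\R^4$ for these two classes of actions. The problem for arbitrary actions remains open.
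\end{abstract}


\maketitle

\section{Introduction}

In this paper we study whether a finite group acting smoothly on $\R^4$ must fix a point. The answer is yes for $\R^3$ \cite{bks,ks} and no for $\R^6$, as one sees by deleting the fixed point from a one fixed point action on $S^6$ \cite{mor}. In dimension four, Smith theory provides a fixed point when the group is solvable. The remaining case is listed as an open problem by Edmonds \cite{edm}.

Homology alone cannot decide the question. The icosahedral group $A_5$ acts on the Poincar\'e sphere $P = SO(3)/A_5$ with a single fixed point $p$, and hence without fixed points on the acyclic $4$-manifold $(P - \{p\}) \times \R$. So the task is to show that an action without fixed points forces the fundamental group to be non-trivial. Non-compactness is a serious obstacle here, since a loop which is essential in one compact piece may die in a larger one. The mapping telescopes of Conner and Floyd \cite{cf} exploit the same phenomenon in homology to produce periodic maps of contractible spaces without fixed points.

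Our approach is as follows. Suppose that $A_5$ acts on an acyclic $4$-manifold $M$ with no fixed point. We remove the ten planes fixed by elements of order three and deform the standard representation $A_5 \to SO(3)$ by varying the rotation angles around them. Following a real algebraic curve of such deformations, we return to the original angles at a second representation. In general this is defined only on a finitely generated subgroup. To extend it we forget the symmetry. The second representation then lies on the same irreducible component as the {\em trivial} representation, where the conjugation action of $SO(3)$ is available for a localisation argument.

\subsection{Main results}

Throughout, actions are smooth and effective, $\Z_n = \Z/n\Z$, and acyclic means acyclic over $\Z$. The letter $M$ denotes a smooth acyclic $4$-manifold without boundary.

\begin{definition}\label{def:main}
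Let a finite group $G$ act on $M$.
\begin{itemize}
\item[(1)] The action is {\em exhaustible} if every compact subset of $M$ lies in a compact connected smooth $4$-dimensional submanifold $N$ with $H_1(N;\Z_2) = 0$ such that, for each subgroup $H \subseteq G$ isomorphic to $\Z_3$ or $A_4$, the fixed set $M^H$ is transverse to $\partial N$ and $N \cap M^H$ is connected. We do not require $N$ to be invariant.
\item[(2)] The action is {\em compressible} if there is a compact set $N \subset M$ such that every compact subset of $M$ can be carried into $N$ by a $G$-equivariant diffeomorphism of $M$.
\end{itemize}
\end{definition}

\begin{theorem}[Fixed point theorem]\label{thm:main}
Let a finite group $G$ act on $M$, and suppose that the action is exhaustible or compressible. If $M^G = \emptyset$, then there is a non-trivial homomorphism $\pi_1(M) \to SO(3)$. In particular, if $M$ is contractible then $G$ has a fixed point.
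\end{theorem}

We have not been able to remove the hypothesis on the action, so Theorem \ref{thm:main} falls short of a complete solution of the problem for $\R^4$.

The passage to infinity rests on a purely group theoretic result. Let $K$ be a group with $H_1(K;\Z) \cong \Z^r$ and $H_2(K;\Z) = 0$, and let $a_1, \dots, a_r \in K$ represent a basis of $H_1(K;\Z)$. Call a subgroup $K' \subseteq K$ {\em admissible} if it is finitely generated, contains the $a_i$, and $H_1(K';\Z_2)$ is spanned by the $a_i$. We will see that the trivial representation then lies on a unique irreducible component $V(K')$ of $\Hom(K',SO(3))$. Let $V(K')^c$ be the closure, in the Euclidean topology, of the set of regular points of $V(K')$.

\begin{theorem}[Extension theorem]\label{thm:extend}
Suppose that $K$ is the union of an increasing sequence of admissible subgroups. If $K'$ is admissible, then every representation in $V(K')^c$ extends to a homomorphism $K \to SO(3)$.
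\end{theorem}

\subsection{Applications}

The following consequences are proved in Section \ref{sec:apps}. They apply to every smooth structure on $\R^4$.

\begin{corollary}\label{cor:spheres}
Let a finite group act on a contractible $4$-manifold $M$ without boundary. If every compact subset of $M$ lies in a compact region bounded by an invariant smooth homology $3$-sphere, then the action has a fixed point.
\end{corollary}

There is no smooth, or even locally linear, action on $S^4$ with exactly one fixed point \cite{fur,dem}, but it is not known whether there is a topological one \cite{edm}. Corollary \ref{cor:spheres} rules out those which are smooth away from the fixed point and have invariant smooth homology spheres surrounding it in arbitrarily small neighbourhoods.

The next result shows that the most direct four-dimensional version of the telescope construction cannot succeed.

\begin{corollary}\label{cor:telescope}
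Let a finite group $G$ act on a compact $4$-manifold $N$ and let $e \colon N \to \operatorname{int} N$ be an equivariant smooth embedding. If the direct limit of $N \xrightarrow{e} N \xrightarrow{e} \cdots$ is contractible, then $N^G \neq \emptyset$.
\end{corollary}

\subsection{Comparison with other works}

The closest earlier result is due to Sadofschi Costa \cite{sc}, who proved that $A_5$ has a fixed point on every {\em finite} contractible $2$-complex. The idea of detecting the fundamental group by a second $SO(3)$-representation, whose existence is forced by the standard one through a degree argument, is his. We deform the standard representation in a different way, and we allow both infinitely many cells and cells of dimension greater than two.

Guazzi, Mecchia and Zimmermann \cite{gmz} determined which finite groups act on acyclic $4$-manifolds, leaving the existence of fixed points open. We use their theorem to reduce to the case of $A_5$.

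Theorem \ref{thm:extend} is a relative of the theorem of Gerstenhaber and Rothaus \cite{gr}, which extends representations in a compact connected Lie group across a non-singular system of equations. We assume nothing about presentations; our homological hypotheses are those of Stallings' theorem \cite{sta}. Conjugation symmetry was used in a degree argument for representation spaces by Howie \cite{how}.

\subsection{Structure of the paper}

Section \ref{sec:rep} concerns representation varieties and contains the proof of Theorem \ref{thm:extend}. In Section \ref{sec:ico} we reduce to $G = A_5$ and study the complement of the ten planes. In Section \ref{sec:second} we construct the second representation. In Section \ref{sec:proofs} we prove Theorem \ref{thm:main} and its corollaries.

\section{Representation varieties}\label{sec:rep}

\subsection{Real algebraic sets}

We recall some standard facts, for which a reference is \cite{bcr}. Let $A$ be a finitely generated $\R$-algebra which is a domain of dimension $n$, and let $V$ be its set of real points. Assume that $V$ contains a {\em regular} point, that is, one whose local ring is regular.

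\begin{itemize}
\item[(R1)] The set $V$ is Zariski dense in $\operatorname{Spec} A$. Its regular points form an $n$-manifold, in which the zero set of any non-zero element of $A$ is nowhere dense. We write $V^c$ for the closure of this manifold in $V$.
\item[(R2)] A compact real algebraic set of dimension $n$, irreducible or not, can be triangulated, and the sum of its $n$-simplices is a mod $2$ cycle \cite{bh}. The resulting fundamental class is preserved by algebraic automorphisms. For $n=1$, this says that the set is a finite graph with even valence at every vertex.
\item[(R3)] Let $A \subseteq A'$ be two such algebras, whose fraction fields form an extension of finite degree $d$. After inverting a non-zero element $a \in A$, the extension becomes finite \'etale of degree $d$. The fibre over a point of $V$ with $a \neq 0$ is then the spectrum of $\R^k \times \mathbb{C}^l$ with $k + 2l = d$, so the number of its real points is congruent to $d$ mod $2$. Hence if $d$ is odd and $V'$ is compact, the image of $V' \to V$ contains $V^c$.
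\end{itemize}

\subsection{Formal deformations}

Let $\Gamma$ be any group and $\rho_0 \colon \Gamma \to SO(3)$ a homomorphism. Let $\Gamma$ act on $\g = \mathfrak{so}(3)$ through $\rho_0$. The first order deformations of $\rho_0$ have the form $(1 + \epsilon u)\rho_0$, where $u$ belongs to the space of cocycles $Z^1(\Gamma;\g)$ \cite{wei}. By a {\em regular function} we mean a real polynomial in the matrix entries of the images of finitely many elements of $\Gamma$. A regular function $f$ has a differential $df \colon Z^1(\Gamma;\g) \to \R$.

Let $f = (f_1, \dots, f_n)$ be regular functions vanishing at $\rho_0$. Set $\mathcal{O} = \R[[x_1, \dots, x_n]]$, with maximal ideal $\mathfrak{m}$.

\begin{lemma}\label{lem:formal}
Suppose that $H^2(\Gamma;\g) = 0$ and that $df \colon Z^1(\Gamma;\g) \to \R^n$ is an isomorphism. Then there is a unique homomorphism $\rho \colon \Gamma \to SO(3,\mathcal{O})$ which reduces to $\rho_0$ and satisfies $f_i(\rho) = x_i$ for all $i$.
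\end{lemma}
\begin{proof}
Suppose that $\rho$ is given modulo $\mathfrak{m}^k$, where $k \ge 1$, and put $J = \mathfrak{m}^k/\mathfrak{m}^{k+1}$. The map $SO(3,\mathcal{O}/\mathfrak{m}^{k+1}) \to SO(3,\mathcal{O}/\mathfrak{m}^k)$ is onto with kernel $\g \otimes J$. The obstruction to lifting $\rho$ lies in $H^2(\Gamma;\g) \otimes J = 0$, and the lifts form a torsor for $Z^1(\Gamma;\g) \otimes J$. Changing a lift by $u$ changes $f$ by $df(u)$. So exactly one lift satisfies $f_i = x_i$ modulo $\mathfrak{m}^{k+1}$.
\end{proof}

\begin{lemma}\label{lem:alg}
Suppose that $\Gamma$ is finitely generated and that $df$ is injective on $Z^1(\Gamma;\g)$. Let $\rho \colon \Gamma \to SO(3,\mathcal{O})$ be a homomorphism reducing to $\rho_0$ with $f_i(\rho) = x_i$. Let $A \subset \mathcal{O}$ be the $\R$-algebra generated by the matrix entries of $\rho(\Gamma)$, and let $V \subseteq \Hom(\Gamma,SO(3))$ be its set of real points. Then:
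\begin{itemize}
\item[(1)] $\operatorname{Spec} A$ is the only irreducible component of the representation scheme through $\rho_0$. It has dimension $n$ and is regular at $\rho_0$.
\item[(2)] $V$ is a compact neighbourhood of $\rho_0$ in $\Hom(\Gamma,SO(3))$, and the $f_i$ are analytic coordinates near $\rho_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B$ be the local ring at $\rho_0$ of the representation scheme, which is of finite type over $\R$. Its Zariski tangent space is $Z^1(\Gamma;\g)$. As $df$ is injective, the map $\mathcal{O} \to \widehat{B}$ sending $x_i$ to $f_i$ is onto. Its composite with the map $\widehat{B} \to \mathcal{O}$ defined by $\rho$ is the identity, so both maps are isomorphisms. Thus $B$ is regular with parameters $f_i$, and $B \to \mathcal{O}$ is injective. It follows that $B$ is also the local ring of $A$ at $\rho_0$, which gives both assertions.
\end{proof}

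\subsection{Localisation at the trivial representation}

Let $K$ and $a_1, \dots, a_r$ be as in the introduction, and let $\rho_0$ be trivial. Then $H^2(K;\g) = 0$ and $Z^1(K;\g) = \Hom(K,\g) \cong \g^r$. Take $n = 3r$, and let the $f_i$ be the entries above the diagonal of the images of $a_1, \dots, a_r$. Lemma \ref{lem:formal} gives a homomorphism $K \to SO(3,\mathcal{O})$.

If $K'$ is admissible, then the $a_i$ generate a subgroup of finite index in $H_1(K';\Z)$, so Lemma \ref{lem:alg} applies to $K'$. We denote the resulting algebra by $A(K')$, its fraction field by $F(K')$ and its real points by $V(K')$. An inclusion of admissible subgroups gives an inclusion of subalgebras of $\mathcal{O}$, and the corresponding map on real points is restriction.

The entries of the images of the $a_i$ generate a copy of the coordinate ring of $Y = SO(3)^r$, since that ring is a domain of dimension $n$ and the $x_i$ are algebraically independent. Let $F_0$ be its fraction field. By Lemma \ref{lem:alg}, $F(K')$ is a finite extension of $F_0$.

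\begin{proposition}\label{prop:odd}
If $K'$ is admissible, then the degree $d = [F(K') : F_0]$ is odd.
\end{proposition}
\begin{proof}
All homology and cohomology in this proof has coefficients in $\Z_2$. Put $V = V(K')$ and let $q \colon V \to Y$ be evaluation on the $a_i$. Counting points in a generic fibre, (R2) and (R3) give $q_*[V] = d\,[Y]$.

Let $E \cong \Z_2 \times \Z_2$ be the diagonal subgroup of $SO(3)$. It acts by conjugation on $Y$, and also on $V$ by Lemma \ref{lem:alg} (1). The map $q$ is equivariant and is a local diffeomorphism at the trivial representation $1$. Hence
\[
q^{-1}(1) = \{1\} \sqcup Z
\]
with $Z$ compact and invariant. Since $E$ is its own centraliser in $SO(3)$, a point of $V^E$ is a homomorphism $K' \to E$. It factors through $H_1(K';\Z_2)$, and so is determined by its values on the $a_i$. Therefore $V^E \cap Z = \emptyset$.

The cohomology of $V$ vanishes above degree $n$ and $[V]$ is $E$-invariant. Projection to the top row of the spectral sequence of the Borel construction, followed by evaluation on $[V]$, thus defines a map
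\[
I \colon H^k_E(V) \to H^{k-n}(BE; H^n(V)) \to H^{k-n}(BE).
\]
It is linear over the polynomial ring $H^*(BE)$. In degree $k = n$ it evaluates the underlying non-equivariant class on $[V]$.

Let $\theta \in H^n_E(Y, Y - \{1\})$ be the equivariant Thom class. Its pullback lies in
\[
H^n_E(V, V - q^{-1}(1)) \cong H^n_E(V, V - \{1\}) \oplus H^n_E(V, V - Z).
\]
Let $\theta_1, \theta_2 \in H^n_E(V)$ be the images of the two components. Then $I(\theta_1) + I(\theta_2) = d$ mod $2$, and $I(\theta_1) = 1$. The class $\theta_2$ vanishes on $V - Z$ and hence on $V^E$. By the localisation theorem \cite[Chapter III, \S 3]{die}, every class in the kernel of $H^*_E(V) \to H^*_E(V^E)$ is annihilated by a non-zero element of $H^*(BE)$. As $H^*(BE)$ is a domain, $I(\theta_2) = 0$. So $d$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
Write $K$ as an increasing union of admissible subgroups $K_j$. Since $K'$ is finitely generated, we may assume that $K' \subseteq K_1$. The degree $[F(K_j) : F(K')]$ divides $[F(K_j) : F_0]$, so it is odd by Proposition \ref{prop:odd}. By (R3), a given $\alpha \in V(K')^c$ extends to each $K_j$. The sets of extensions of $\alpha$ to $K_j$ form an inverse system of non-empty compact Hausdorff spaces. Its limit is non-empty, and consists of extensions of $\alpha$ to $K$.
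\end{proof}

\section{Icosahedral actions without fixed points}\label{sec:ico}

\subsection{Reduction to $A_5$}

We use two known results. The first is Smith's theorem that the fixed set of a finite $p$-group acting on a $\Z_p$-acyclic manifold is non-empty and $\Z_p$-acyclic \cite[Chapter III]{bre}. The second is \cite[Theorem 1]{gmz}: a finite group acting smoothly and effectively on an acyclic $4$-manifold is isomorphic to a subgroup of $O(4)$. In particular, the only non-abelian simple group that can act is $A_5$.

\begin{lemma}\label{lem:fix}
Let a finite group $G$ act on $M$.
\begin{itemize}
\item[(1)] A non-trivial orientation preserving $p$-subgroup has fixed set a point, a line or a plane.
\item[(2)] If $H'$ is normal in $H \subseteq G$ and $M^{H'}$ is a point, a line or a plane, then so is $M^H$.
\item[(3)] If $T \subseteq G$ is isomorphic to $A_4$, then $M^T$ is a line, and the fixed set of each subgroup of $T$ of order three is a plane.
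\end{itemize}
Here lines and planes are properly embedded copies of $\R$ and $\R^2$.
\end{lemma}
\begin{proof}
In (1) the fixed set is a $\Z_p$-acyclic manifold without boundary of dimension at most two, and it is orientable if $p$ is odd. Part (2) holds because smooth finite group actions on $\R$ and $\R^2$ are conjugate to linear actions. For (3), apply (1) and (2) to the normal subgroup of order four. The tangent representation at a point of $M^T$ is faithful, so it is the sum of the trivial representation and the irreducible $3$-dimensional one. This determines the dimensions.
\end{proof}

\begin{proposition}\label{prop:reduce}
If $M^G = \emptyset$, then $G$ has a subgroup $S \cong A_5$ with $M^S = \emptyset$.
\end{proposition}
\begin{proof}
By Smith's theorem $|G| > 2$, so the orientation preserving subgroup is non-trivial and contains a minimal normal subgroup $H$ of $G$. By Lemma \ref{lem:fix}, $H$ is not a $p$-group. Hence it is a product of non-abelian simple groups, and we let $S \cong A_5$ be one of the factors.

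Suppose that $M^S \neq \emptyset$. The tangent representation at a point of $M^S$ is either irreducible, or the sum of a trivial and a $3$-dimensional irreducible representation. If it is irreducible at some point, then that point is an isolated fixed point of an element of order five, and so $M^S$ is a single point by Lemma \ref{lem:fix} (1). Otherwise $M^S$ is a closed subset of the line $M^{A_4}$ and is a $1$-manifold without boundary, so it is the whole line. In either case two applications of Lemma \ref{lem:fix} (2) give $M^G \neq \emptyset$, a contradiction.
\end{proof}

Both conditions in Definition \ref{def:main} pass to subgroups. So from now until Section \ref{sec:apps} we assume that $G = A_5$ and $M^G = \emptyset$. The action preserves orientation. We fix an embedding $G \subset SO(3)$, which makes $\g$ a $G$-module.

\subsection{The complement of the ten planes}

The five subgroups of $G$ isomorphic to $A_4$ fix five lines, and the ten subgroups of order three fix ten planes. Let $L$ be the union of the lines, $\Sigma$ the union of the planes and $C = M - \Sigma$.

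Since $A_4$ is maximal in $G$ and $M^G = \emptyset$, the lines are disjoint, and a line which meets one of the planes lies in it. Two distinct subgroups of order three generate either $G$ or a copy of $A_4$, so two planes are either disjoint or meet in one of the lines. A subgroup $H$ of order three lies in exactly two copies of $A_4$, and these are exchanged by its normaliser $S_3$. So the plane $M^H$ is divided by two lines into three open discs, which we call {\em faces}. The {\em inner} face borders both lines and has stabiliser $S_3$. Each of the two {\em outer} faces borders one line and has stabiliser $H$. In all there are thirty faces, forming two $G$-orbits.

\begin{lemma}\label{lem:homology}
We have $H_1(C;\Z) \cong \Z^{25}$, $H_2(C;\Z) = 0$ and $\dim \Hom_G(H_1(C;\Z),\g) = 2$.
\end{lemma}
\begin{proof}
Since $M$ is acyclic, duality gives equivariant isomorphisms $H_i(C) \cong H_{i+1}(M,C) \cong H^{3-i}_c(\Sigma)$ for $i = 1,2$. There is an exact sequence
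\begin{equation}\label{eq:faces}
0 \to H^1_c(\Sigma) \to H^1_c(L) \xrightarrow{\ \delta\ } H^2_c(\Sigma - L) \to H^2_c(\Sigma) \to 0,
\end{equation}
where $H^1_c(L) \cong \Z^5$ and $H^2_c(\Sigma - L) \cong \Z^{30}$. The map $\delta$ sends a line to a signed sum of the faces bordering it. Each line has an outer face which borders no other line, so $\delta$ is split injective as a map of abelian groups. This proves the first two statements.

Now apply $\Hom_G(-,\g)$ to (\ref{eq:faces}). The lines contribute $\g^{A_4} = 0$. The outer faces contribute $\g^H$, which is the axis of $H$. An involution in the normaliser $S_3$ inverts $H$, so it reverses the orientation of the normal bundle of $M^H$ and hence that of $M^H$. It also acts as $-1$ on the axis $\g^H$. So the inner faces contribute one further dimension.
\end{proof}

\subsection{The equivariant fundamental group}\label{sec:pi}

Let $D \subset G$ be a dihedral subgroup of order ten. By Lemma \ref{lem:fix}, $M^D$ is non-empty and connected. It lies in $C$, because $D$ and any element of order three generate $G$. Choose $y_0 \in M^D$ and put $K = \pi_1(C,y_0)$. By Lemma \ref{lem:homology},
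\begin{equation}\label{eq:K}
H_1(K;\Z) \cong \Z^{25}, \qquad H_2(K;\Z) = 0.
\end{equation}

Following \cite{rho}, let $\pi$ be the group of pairs $(g,\gamma)$, where $g \in G$ and $\gamma$ is a homotopy class of paths in $C$ from $y_0$ to $gy_0$, with product $(g,\gamma)(g',\gamma') = (gg', \gamma \cdot g\gamma')$. There is an exact sequence
\[
1 \to K \to \pi \to G \to 1,
\]
and constant paths identify $D$ with a subgroup of $\pi$. Let $\rho_0$ now denote the composite $\pi \to G \subset SO(3)$.

Choose a face from each of the two orbits. For the $i$-th face, let $h$ be an element of order three fixing it, and take a small $h$-invariant circle in a normal disc. Let $\eta$ be the third of this circle running from a point $y$ to $hy$, and let $\lambda$ be a path in $C$ from $y_0$ to $y$. Set
\[
\mu_i = (h, \lambda \cdot \eta \cdot h\lambda^{-1}) \in \pi, \qquad i = 1,2.
\]
Up to conjugacy and inversion, $\mu_i$ does not depend on the choices. The element $\mu_i^3 \in K$ is a meridian of the face. By general position, the map $K \to \pi_1(M)$ is onto, and its kernel is the normal closure in $\pi$ of $\mu_1^3$ and $\mu_2^3$. The quotient $\overline{\pi}$ of $\pi$ by this kernel is an extension of $G$ by $\pi_1(M)$. Since $G$ and $\pi_1(M)$ are perfect and $G$ is finite,
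\begin{equation}\label{eq:pibar}
H^1(\overline{\pi};\g) = 0, \qquad H^1(\overline{\pi};\Z_2) = 0.
\end{equation}

For a representation $\beta$, put $\tau_i(\beta) = \operatorname{tr} \beta(\mu_i)$. An element of $SO(3)$ has trace zero exactly when it has order three, so $\tau_i(\rho_0) = 0$. Since $\g^D = 0$ and $H^1(D;\g) = 0$, the space $Z^1(D;\g)$ has dimension three. Choose regular functions $c_1,c_2,c_3$ of $\beta|_D$ which vanish at $\rho_0$ and whose differentials form a basis of its dual. By Lemmas \ref{lem:formal} and \ref{lem:alg}, they are coordinates on $\Hom(D,SO(3))$ near $\rho_0|_D$. Set
\[
f = (c_1,c_2,c_3,\tau_1,\tau_2).
\]

\begin{lemma}\label{lem:pi}
We have $H^2(\pi;\g) = 0$, and $df \colon Z^1(\pi;\g) \to \R^5$ is an isomorphism. Moreover, a homomorphism $\pi \to \Z_2$ vanishing on $\mu_1$ and $\mu_2$ is zero.
\end{lemma}
\begin{proof}
The last statement follows from (\ref{eq:pibar}). Since $H^k(\pi;\g) = H^k(K;\g)^G$, equation (\ref{eq:K}) and Lemma \ref{lem:homology} give $H^2(\pi;\g) = 0$ and $\dim H^1(\pi;\g) = 2$. As $\g^G = 0$, the space $Z^1(\pi;\g)$ has dimension five.

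Suppose that $df(u) = 0$. Then $u|_D = 0$. The condition $d\tau_i(u) = 0$ says that $u(\mu_i)$ is orthogonal to the axis of $h = \rho_0(\mu_i)$, and so
\[
u(\mu_i^3) = (1 + h + h^2)u(\mu_i) = 0.
\]
The restriction of $u$ to $K$ is a $\pi$-equivariant homomorphism, so $u$ descends to $\overline{\pi}$. By (\ref{eq:pibar}) it is a coboundary. Since it vanishes on $D$ and $\g^D = 0$, we get $u = 0$.
\end{proof}

By Lemma \ref{lem:formal}, there is a unique homomorphism
\[
\rho \colon \pi \to SO(3,\R[[x_1, \dots, x_5]])
\]
which reduces to $\rho_0$ and satisfies $f(\rho) = (x_1, \dots, x_5)$.

\section{A second representation}\label{sec:second}

In this section $\Gamma$ is either a subgroup of $\pi$ containing $D, \mu_1, \mu_2$, or the quotient $\rho(\pi)$. In both cases $\rho_0$, $\rho$ and $f$ are defined for $\Gamma$, and $\rho_0$ maps $\Gamma$ onto $G$. We write $K_\Gamma$ for the kernel of $\Gamma \to G$.

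\begin{proposition}\label{prop:second}
Suppose that $\Gamma$ is finitely generated and that
\begin{itemize}
\item[(a)] $df$ is injective on $Z^1(\Gamma;\g)$,
\item[(b)] a homomorphism $\Gamma \to \Z_2$ vanishing on $\mu_1$ and $\mu_2$ is zero.
\end{itemize}
Then there is an irreducible real algebraic curve $Z_0 \subseteq \Hom(\Gamma,SO(3))$ containing $\rho_0$ and a representation $\alpha$, both as non-isolated points, such that $\alpha(\mu_1^3) = \alpha(\mu_2^3) = 1$ and $\alpha$ is non-trivial on $K_\Gamma$.
\end{proposition}
\begin{proof}
Consider the compact real algebraic set
\[
X = \{ \beta \in \Hom(\Gamma,SO(3)) \; | \; \beta|_D = \rho_0|_D, \ \tau_2(\beta) = 0 \}.
\]
By (a) and Lemma \ref{lem:alg}, a small semi-algebraic neighbourhood of $\rho_0$ in $X$ is an analytic arc with coordinate $\tau_1$. Its Zariski closure $Z_0 \subseteq X$ is an irreducible curve.

Let $z \in SO(3)$ be the half-turn about the axis of the elements of order five in $D$. The centraliser of $D$ in $SO(3)$ is $\{1,z\}$. The centraliser of $z$ is a copy of $O(2)$, whose non-identity component consists of half-turns and contains the involutions of $D$. Conjugation by $z$ defines an involution $\sigma$ of $X$ preserving $\tau_1$.

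Suppose that $\beta \in X$ is fixed by $\sigma$. Then $\beta$ takes values in $O(2)$, and the composite $\Gamma \to O(2) \to \Z_2$ is non-zero on $D$. By (b), one of $\beta(\mu_1), \beta(\mu_2)$ is a half-turn and so has trace $-1$. Since $\tau_2(\beta) = 0$, we must have $\tau_1(\beta) = -1$. It follows that $\sigma$ acts freely on
\[
Z_+ = \{ \beta \in Z_0 \cup \sigma Z_0 \; | \; \tau_1(\beta) \ge 0 \}.
\]

The set $Z_+$ is a finite graph, and $Z_+ \to Z_+/\sigma$ is a covering of finite graphs. By (R2), every point with $\tau_1 > 0$ has even valence. The point $\rho_0$ has valence one. A finite graph has an even number of points of odd valence. Applying this to $Z_+/\sigma$, we find a point $\alpha \in Z_+$ of odd valence, different from $\rho_0$ and $\sigma\rho_0$. It satisfies $\tau_1(\alpha) = \tau_2(\alpha) = 0$, so $\alpha(\mu_i^3) = 1$. It is not isolated, and after replacing it by $\sigma\alpha$ if necessary, it is a non-isolated point of $Z_0$.

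If $\alpha$ were trivial on $K_\Gamma$, it would be a representation of $G$ agreeing with $\rho_0$ on $D$. The two faithful $3$-dimensional representations of $A_5$ are distinguished by the trace of an element of order five. So $\alpha = g\rho_0 g^{-1}$ for some $g \in SO(3)$, and $g$ centralises $D$. Then $\alpha$ equals $\rho_0$ or $\sigma\rho_0$, a contradiction.
\end{proof}

\section{Fixed point theorems and applications}\label{sec:proofs}

\subsection{Exhaustible actions}

Fix $a_1, \dots, a_{25} \in K$ representing a basis of $H_1(K;\Z)$.

\begin{lemma}\label{lem:exhaust}
If the action is exhaustible, then $K$ is the union of an increasing sequence of admissible subgroups.
\end{lemma}
\begin{proof}
Exhaust $M$ by submanifolds $N_1 \subseteq N_2 \subseteq \cdots$ as in Definition \ref{def:main} (1). We may assume that the interior of $N_1$ meets each of the five lines and contains loops representing the $a_i$. Let $N$ be one of the $N_j$ and $U$ its interior. Locally $\Sigma$ is a union of linear subspaces, and $\partial N$ is transverse to the lines and planes. So the pair $(N, N \cap \Sigma)$ can be triangulated, and $\pi_1(U - \Sigma)$ is finitely generated.

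Each line meets $N$ in one arc. Each plane meets $N$ in a compact connected surface containing two of these arcs. They cut the surface into at most three pieces, and all three faces of the plane meet $U$. Hence each face meets $U$ in a non-empty connected set. As in (\ref{eq:faces}), it follows that $H^2_c(U \cap \Sigma;\Z_2)$ is the cokernel of an injective map $\Z_2^5 \to \Z_2^{30}$. By duality there is an exact sequence
\[
H^2_c(U \cap \Sigma;\Z_2) \to H_1(U - \Sigma;\Z_2) \to H_1(U;\Z_2) = 0.
\]
So $H_1(U - \Sigma;\Z_2)$ has dimension at most $25$. The $a_i$ are independent in $H_1(C;\Z_2)$, so they span $H_1(U - \Sigma;\Z_2)$. Therefore the image of $\pi_1(U - \Sigma,y_0)$ in $K$ is admissible. These images exhaust $K$.
\end{proof}

The subgroups just constructed need not be invariant under the symmetry. The next lemma restores it.

\begin{lemma}\label{lem:stable}
If the action is exhaustible, then there is a finitely generated subgroup $\Gamma \subseteq \pi$ containing $D, \mu_1, \mu_2$ which satisfies (a) and (b) of Proposition \ref{prop:second}, and for which $K_\Gamma$ is admissible.
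\end{lemma}
\begin{proof}
Let $K_1 \subseteq K_2 \subseteq \cdots$ be given by Lemma \ref{lem:exhaust}, and let $\Gamma_j$ be generated by $K_j, D, \mu_1, \mu_2$. The union of the $\Gamma_j$ is $\pi$. Let $W$ be one of the $G$-modules $\g$, $\Z_2$, $\Z_2[G]$. A cocycle $\Gamma_j \to W$ restricts to a homomorphism on $K_j$, which by admissibility is determined by its values on the $a_i$. So the cocycle is determined by its values on the finite set
\[
\{a_1, \dots, a_{25}, \mu_1, \mu_2\} \cup D \subseteq \Gamma_1.
\]
Thus the restriction maps $Z^1(\Gamma_{j+1};W) \to Z^1(\Gamma_j;W)$ are injections of finite dimensional vector spaces, and they are isomorphisms for all large $j$. For such $j$, and $\Gamma = \Gamma_j$, every cocycle on $\Gamma$ with values in one of the three modules extends to $\pi$.

For $W = \g$ and $W = \Z_2$, this gives (a) and (b) by Lemma \ref{lem:pi}. For $W = \Z_2[G]$, it shows by Shapiro's lemma that $H^1(K;\Z_2) \to H^1(K_\Gamma;\Z_2)$ is onto. So $H_1(K_\Gamma;\Z_2)$ injects into $H_1(K;\Z_2)$, and is therefore spanned by the $a_i$. Finally, $K_\Gamma$ has finite index in $\Gamma$, so it is finitely generated.
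\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for exhaustible actions]
Let $\Gamma$ be as in Lemma \ref{lem:stable}, and let $Z_0$ and $\alpha$ be given by Proposition \ref{prop:second}. Restriction is a regular map
\[
Z_0 \to \Hom(K_\Gamma,SO(3))
\]
sending $\rho_0$ to the trivial representation. By Lemma \ref{lem:alg}, it sends a neighbourhood of $\rho_0$ to regular points of $V(K_\Gamma)$. This neighbourhood is infinite and hence Zariski dense in the irreducible curve $Z_0$. So all of $Z_0$ maps into $V(K_\Gamma)$, and only finitely many points map to singular points. Since $\alpha$ is not isolated in $Z_0$, we conclude that $\alpha|_{K_\Gamma} \in V(K_\Gamma)^c$.

By (\ref{eq:K}), Lemma \ref{lem:exhaust} and Theorem \ref{thm:extend}, $\alpha|_{K_\Gamma}$ extends to a homomorphism $\beta \colon K \to SO(3)$, which is non-trivial. Since $\pi = K\Gamma$, every $\pi$-conjugate of $\mu_i^3$ is conjugate in $K$ to a $\Gamma$-conjugate of $\mu_i^3$. The latter lies in $K_\Gamma$ and is killed by $\alpha$. So $\beta$ vanishes on the kernel of $K \to \pi_1(M)$, and descends to a non-trivial homomorphism $\pi_1(M) \to SO(3)$.
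\end{proof}

\subsection{Compressible actions}

\begin{lemma}\label{lem:compress}
If the action is compressible, then $\rho(\pi)$ is finitely generated.
\end{lemma}
\begin{proof}
Let $\psi$ be an equivariant diffeomorphism of $M$. It preserves each line and each plane, and hence each face. It also preserves the connected set $M^D$. For a path $\lambda$ in $M^D$ from $y_0$ to $\psi(y_0)$, define an automorphism of $\pi$ by
\[
\varphi(g,\gamma) = (g, \lambda \cdot \psi\gamma \cdot g\lambda^{-1}).
\]
It covers the identity of $G$, fixes $D$ pointwise, and sends $\mu_i$ to a conjugate of $\mu_i^{\pm 1}$. So $\rho \circ \varphi$ reduces to $\rho_0$ and $f(\rho \circ \varphi) = f(\rho)$. By the uniqueness in Lemma \ref{lem:formal}, $\rho \circ \varphi = \rho$.

Let $N$ be as in Definition \ref{def:main} (2). Choose a compact path connected set $\Lambda \subseteq M^D$ containing $y_0$ and $N \cap M^D$. Take a $G$-equivariant triangulation of $M$ \cite{ill} and a finite subcomplex $N'$ containing $N \cup \Lambda$. The image $K'$ of $\pi_1(N' - \Sigma,y_0)$ in $K$ is finitely generated.

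Given a loop $\gamma$ in $C$ based at $y_0$, choose $\psi$ carrying it into $N$. Then $\psi(y_0) \in \Lambda$, so we may choose $\lambda$ inside $\Lambda$. With these choices $\varphi(\gamma) \in K'$, and $\rho(\gamma) = \rho(\varphi(\gamma))$. Hence $\rho(K) = \rho(K')$ is finitely generated, and it has finite index in $\rho(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for compressible actions]
The group $\Gamma = \rho(\pi)$ is finitely generated by Lemma \ref{lem:compress}. Being a quotient of $\pi$, it satisfies (a) and (b) by Lemma \ref{lem:pi}. Proposition \ref{prop:second} therefore gives a representation of $\pi$ which kills $\mu_1^3$ and $\mu_2^3$ and is non-trivial on $K$. Its restriction to $K$ descends to a non-trivial homomorphism $\pi_1(M) \to SO(3)$.
\end{proof}

\subsection{Applications}\label{sec:apps}

\begin{proof}[Proof of Corollary \ref{cor:spheres}]
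The compact region $N$ bounded by an invariant homology sphere is invariant, and it is acyclic by the Mayer--Vietoris sequence. Let $H$ be a subgroup isomorphic to $\Z_3$ or $A_4$. For an invariant metric, the outward normal at a point of $\partial N \cap M^H$ is fixed by $H$, so $M^H$ is transverse to $\partial N$. By Lemma \ref{lem:fix} applied to the interior of $N$, the set $N \cap M^H$ is connected. Hence the action is exhaustible and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:telescope}]
The embedding $e$ induces an equivariant diffeomorphism of the direct limit, and every compact set is carried into the first copy of $N$ by some power of it. So the action on the direct limit is compressible and has a fixed point. This point lies in one of the copies of $N$.
\end{proof}

\begin{example}
The action of $A_5$ on $(P - \{p\}) \times \R$ from the introduction is exhaustible, since this manifold is a union of invariant compact acyclic submanifolds. So contractibility cannot be weakened to acyclicity in the last sentence of Theorem \ref{thm:main}.

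Now take an action of $\Z_3$ on $S^4$ whose fixed sphere has non-cyclic knot group \cite{gif}. Form equivariant connected sums with copies of it at an infinite, closed, discrete, invariant set of points with stabiliser of order three. The manifold is unchanged and the new action is still exhaustible. However, $K$ is now a strictly increasing union of amalgamated products, so it is not finitely generated. In particular, an exhaustible action need not be the interior of a smooth action on a compact manifold.
\end{example}

\begin{remark}
Sections \ref{sec:ico} and \ref{sec:second} make no use of Definition \ref{def:main}, so the formal representation $\rho$ exists for every action of $A_5$ on $M$ without fixed points. Our proofs show that for such an action on $\R^4$, if one exists, $\rho(\pi)$ is not finitely generated and $K$ is not an increasing union of admissible subgroups. We do not know whether this can occur.
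\end{remark}

\end{document}
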